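\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\K}{\mathrm{K3}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Orth}{\operatorname{O}}

\begin{document}

\title{Automorphic discriminants of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the discriminant of the moduli space of polarized hyperk\"ahler manifolds is the zero set of a modular form, for all polarizations on the known fourfolds and on O'Grady's manifolds. This happens in exactly six cases, and the six moduli spaces are affine. For an arbitrary deformation type with $b_2\geq 9$, we show that the moduli space is affine in only finitely many degrees. We also find affine moduli spaces of manifolds of every dimension $8s+2$.
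\end{abstract}

\maketitle

\section{Introduction}
Let $\cM$ be a connected component of the moduli space of hyperk\"ahler manifolds with a primitive ample class of square $2d$ and divisibility $\gamma$. The period map identifies $\cM$ with the complement of a divisor in an orthogonal modular variety. We call this divisor the discriminant. It is said to be automorphic if it is the zero set of a holomorphic modular form of positive weight.

Nikulin \cite{N} asked for which degrees the discriminant of polarized K3 surfaces is automorphic. It is so in degree $2$, and Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS} used forms of this kind to prove isotriviality of complete families. After partial results of Nikulin and Gritsenko--Nikulin, Looijenga \cite{L} showed that no other degree occurs. Wang \cite{W} gave a second proof by means of Jacobi forms. In higher dimension, Debarre and Macr\`i \cite{DM} constructed complete curves in $\cM$ for many polarizations. On the other side, Barros, Beri, Flapan and Williams \cite{BBFW} proved isotriviality for Kummer type fourfolds of square $2$ and divisibility $2$.

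We answer Nikulin's question for the two known types of fourfolds and for the two sporadic types.

\begin{theorem}[Theorem \ref{main}]\label{intro}
For the types $\K^{[2]}$, $\Kum_2$, $\OG6$ and $\OG10$, the discriminant is automorphic exactly in the following cases. The last row gives the weight of a form which cuts it out.
\[
\begin{array}{c|c|ccc|cc}
\text{type}&\Kum_2&\OG6&\OG6&\OG6&\OG10&\OG10\\ \hline
(2d,\gamma)&(2,2)&(2,1)&(4,2)&(6,2)&(2,1)&(4,1)\\
\text{weight}&9&49&72&42&70509&49050
\end{array}
\]
In these six cases $\cM$ is affine.
\end{theorem}

In particular, complete families are isotrivial in these cases, and the rational cohomology of $\cM$ vanishes above the middle degree. The first four forms are reflective and belong to well-known series (see \cite{G,GN}). The last two, which live on $21$-dimensional domains, are not reflective.

The next result does not depend on the list of known examples.

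\begin{theorem}[Theorem \ref{finite}]
Fix a deformation type of hyperk\"ahler manifolds with $b_2\geq9$. Then $\cM$ is not affine when $d$ is large enough.
\end{theorem}

For the two infinite series our answer is partial.

\begin{theorem}[Theorem \ref{series}]
Let $\gamma=1$ and $m\geq2$. For the type $\Kum_m$, and for the type $\K^{[m]}$ with $d\geq2$, the discriminant is not automorphic and $\cM$ is not affine. For the type $\K^{[m]}$ with $d=1$ and $m\equiv1\pmod4$, the space $\cM$ is affine.
\end{theorem}

There are two obstructions, both located at one-dimensional cusps. First, the walls through a cusp have to span its definite lattice. This kind of condition goes back to Looijenga \cite{L}, and it leaves eleven candidates for Theorem \ref{intro}. Second, their multiplicities have to satisfy an identity coming from the $q^0$-term of a Jacobi form of weight $0$. Such identities are due to Gritsenko \cite{G} and were applied to K3 surfaces in \cite{W}. They exclude five candidates. The other six are realized by Borcherds products.

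Section \ref{S2} collects the facts on Jacobi forms and period maps that we need. Section \ref{S3} contains the non-existence results. In Section \ref{S4} we construct the six forms. Section \ref{S5} treats the infinite series.

\section{Preliminaries: Jacobi forms and walls}\label{S2}
We write $U$ for the hyperbolic plane. On a positive-definite lattice the bilinear form is written $\langle\cdot,\cdot\rangle$, and $|l|^2=\langle l,l\rangle$ is the norm of $l$. For a vector $x$ of negative square in an indefinite lattice, the norm means $\nu(x)=-(x,x)$. If $T$ has signature $(2,n)$, then $\cD(T)$ is its domain of type IV. Modular forms are taken for finite index subgroups of $\Orth^+(T)$, with characters of finite order.

\subsection{Jacobi forms and Borcherds products}
Let $T=2U\oplus N(-1)$ with $N$ even and positive-definite. The \emph{type} of a negative vector $x\in T^\vee$ is the pair $(\mu,\nu)$ formed by its class in $T^\vee/T=N^\vee/N$ and its norm. Every type is represented by a primitive vector of $T^\vee$.

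A weakly holomorphic Jacobi form of weight $0$ and index $N$ has an expansion
\[
\phi(\tau,z)=\sum_{n\in\ZZ}\sum_{l\in N^\vee}c(l,|l|^2-2n)\,q^ne^{2\pi i\langle l,z\rangle},\qquad q=e^{2\pi i\tau},
\]
where $c(\mu,\nu)=c(-\mu,\nu)$ depends only on $\mu\in N^\vee/N$ and $\nu$. The $c(\mu,\nu)$ are the coefficients of a modular form for the Weil representation of $T^\vee/T$. Hence they define a Jacobi form for every other splitting $T=2U\oplus N'(-1)$ as well. Those with $\nu>0$ are called singular.

If the singular coefficients are integers, there is a meromorphic modular form of weight $c(0,0)/2$ for the discriminant kernel $\widetilde\Orth^+(T)$, the Borcherds product of $\phi$ \cite[Theorem 13.3]{B}. Its divisor is supported on the hyperplanes $x^\perp$. For primitive $x\in T^\vee$ of type $(\mu,\nu)$, the multiplicity of $x^\perp$ is
\begin{equation}\label{mult}
m(\mu,\nu)=\sum_{i\geq1}c(i\mu,i^2\nu).
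\end{equation}
Conversely, every modular form for $\widetilde\Orth^+(T)$ whose divisor is supported on such hyperplanes has a power which is a constant multiple of a Borcherds product. This follows from \cite[Theorem 5.12]{Br} and the Eichler criterion.

The following identity can be found in \cite{G}. We include the short proof.

\begin{lemma}\label{moment}
For a nonzero subspace $V\subset N\otimes\RR$ with orthogonal projection $\pi_V$, put
\[
S(V)=\frac1{\dim V}\sum_{l\in N^\vee}c(l,|l|^2)\,|\pi_V(l)|^2 .
\]
Then $S(V)$ does not depend on $V$.
\end{lemma}

\begin{proof}
Let $u,u'$ be unit vectors. The operator $\partial_u^2-\partial_{u'}^2$ kills $\langle z,z\rangle$. The transformation law of $\phi$ therefore shows that $(\partial_u^2-\partial_{u'}^2)\phi(\tau,0)$ is a weakly holomorphic modular form of weight $2$ for $\mathrm{SL}_2(\ZZ)$. Its constant term vanishes by the residue theorem, so $S(\RR u)=S(\RR u')$. Now average over an orthonormal basis of $V$.
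\end{proof}

\subsection{The discriminant}
Let $\Lambda$ be the Beauville--Bogomolov lattice, $h\in\Lambda$ the polarization and $T=h^\perp$. Thus $(h,h)=2d$ and $(h,\Lambda)=\gamma\ZZ$. The polarized monodromy group acts on $T$ through a finite index subgroup $\Gamma$ of $\Orth^+(T)$. By the global Torelli theorem \cite{V,M}, the period map is an open embedding $\cM\to\Gamma\backslash\cD(T)$. By surjectivity of the period map and the description of the K\"ahler cone in \cite{AV1,Mo}, its image is $\Gamma\backslash(\cD(T)\setminus\cH)$, where
\[
\cH=\bigcup_{x\in\cW,\ (x,h)=0}x^\perp\cap\cD(T).
\]
Here $\cW\subset\Lambda^\vee$ is a monodromy invariant set of negative vectors which span the lines of the wall divisors, or MBM classes. We call its elements \emph{walls}. For $b_2\geq5$ they can be chosen of bounded norm \cite{AV2}.

\begin{definition}
The discriminant is \emph{automorphic} if $\cH$ is the zero set of a holomorphic modular form of positive weight on $\cD(T)$.
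\end{definition}

Taking a product over cosets, we may assume that this form is modular for any given finite index subgroup which preserves $\cH$.

For the known types $\Lambda=3U\oplus L(-1)$, and $L$ and $\cW$ are as follows.
\begin{itemize}
\item For $\K^{[m]}$ put $t=m-1$, $\varepsilon=1$ and $L=2E_8\oplus\ZZ\delta$. For $\Kum_m$ put $t=m+1$, $\varepsilon=0$ and $L=\ZZ\delta$. In both cases $|\delta|^2=2t$. A vector $x$ of class $\pm j\delta/2t$ with $0\leq j\leq t$ is a wall if and only if
\begin{equation}\label{walls}
0<\nu(x)\leq \frac{j^2}{2t}+2\varepsilon .
\end{equation}
This is the criterion of \cite{BHT,Mo,Y}, projected from the Mukai lattice to $\Lambda^\vee$.
\item For $\OG6$ we have $L=\ZZ\delta_1\oplus\ZZ\delta_2=2A_1$. The walls are the vectors of norm $2$ in $\Lambda$ and the vectors of norm $1$ and class $(\delta_1+\delta_2)/2$ \cite{MR}.
\item For $\OG10$ we have $L=2E_8\oplus A_2$. The walls are the vectors of norm $2$ or $4$ in $\Lambda$ and the vectors of norm $2/3$ or $8/3$ in $\Lambda^\vee\setminus\Lambda$ \cite{MO}.
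\end{itemize}
In all these cases, whether $x\in T^\vee$ is a wall depends only on its type. So $\cH$ is invariant under $\widetilde\Orth^+(T)$.

We recall the Eichler criterion \cite[Proposition 3.3]{GHS1}. In an even lattice containing $2U$, the orbit of a primitive vector $h$ of divisibility $\gamma$ under the discriminant kernel is determined by $(h,h)$ and the class of $h/\gamma$. We may therefore assume
\begin{equation}\label{normal}
h=\gamma(e+kf+w),
\end{equation}
where $e,f$ is the standard basis of one copy of $U$, $k\in\ZZ$, and $w$ is any representative of the class of $h/\gamma$ orthogonal to this copy. For the known types we take $w\in L^\vee$ and put
\[
p=2d/\gamma^2=2k-|w|^2 .
\]
A vector $ae+bf+l$ with $a,b\in\ZZ$ and $l\in L^\vee$ is orthogonal to $h$ if and only if $b+ka=\langle l,w\rangle$. Its norm is then $|l-aw|^2+pa^2$. Hence $T=2U\oplus N(-1)$ with
\begin{equation}\label{N}
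N=\{(l-aw,\,a\sqrt p):\ l\in L,\ a\in\ZZ\}\subset (L\otimes\RR)\oplus\RR .
\end{equation}
Moreover, a wall of class $l$ can be orthogonal to $h$ only if $\langle l,w\rangle\in\ZZ$.

\section{Non-existence of automorphic discriminants}\label{S3}
\subsection{Walls through a cusp}
The next lemma holds for every deformation type. It is a local form of the Koecher principle; compare \cite{L}.

\begin{lemma}\label{koecher}
Let $f\in\Lambda$ be isotropic with $(h,f)\neq0$, and let $J$ be a rational isotropic plane orthogonal to $h$ and $f$. Suppose that every wall orthogonal to $h$ and $J$ is orthogonal to $f$. Then $\cM$ is not affine. If at least one wall is orthogonal to $h$ and $J$, then the discriminant is not automorphic either.
\end{lemma}

\begin{proof}
Choose a basis $e_1,e_2\in T$ of $J$ and a dual basis $f_1,f_2$ of an isotropic plane in $T\otimes\QQ$. Let $V(-1)$ be the orthogonal complement of these four vectors. The points of $\cD(T)$ are
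\[
Z=f_1+\tau f_2+z+\omega e_2+\bigl(\tfrac12\langle z,z\rangle-\tau\omega\bigr)e_1,\qquad z\in V\otimes\CC,
\]
with $\Im\tau>0$ and $y:=2\Im\tau\,\Im\omega-|\Im z|^2>0$. The projection of $f$ to $T\otimes\QQ$ is orthogonal to $J$ and has norm $(h,f)^2/2d$. Let $u\neq0$ be its component in $V$.

Fix $\tau$. We have $(Z,\bar Z)=2y$, $(e_1,Z)=1$ and $(e_2,Z)=\tau$. As the $e_i$ are isotropic, their projections to the negative-definite space $\{Z,\bar Z\}^\perp$ have norms $1/y$ and $|\tau|^2/y$. Let $x\in T^\vee$ be a wall with $(x,Z)=0$. The numbers $(x,e_i)$ are integers and $\nu(x)$ is bounded. By Cauchy--Schwarz there is $y_0$ such that $y>y_0$ forces $x\perp J$.

For a wall $x\perp J$, the hyperplane $x^\perp$ has an equation $\langle l,z\rangle=\alpha+\beta\tau$ with $l\neq0$, and $\langle l,u\rangle=0$ by hypothesis. Choose $z_0$ outside these countably many hyperplanes. Then the surface
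\[
\{(\tau,z_0+su,\omega):\ s,\omega\in\CC,\ y>y_0\}
\]
is disjoint from $\cH$.

Let $G$ be a meromorphic modular form which is holomorphic outside $\cH$. For a sufficiently divisible integer $a>0$, it is invariant under the Eichler transvections
\[
\omega\mapsto\omega+a,\qquad z\mapsto z+au,\qquad
(z,\omega)\mapsto\bigl(z+a\tau u,\ \omega+a\langle u,z\rangle+\tfrac12a^2\tau|u|^2\bigr).
\]
On the surface we can thus write $G=\sum_{r\in\ZZ}g_r(s)e^{2\pi ir\omega/a}$, where each $g_r$ is an entire theta function with periods $a$ and $a\tau$. If $g_r\neq0$, it has $ra|u|^2$ zeros in a period parallelogram. So $g_r=0$ for $r<0$, and $G(\tau,z_0,\omega)$ stays bounded as $\omega\to i\infty$.

In the Baily--Borel compactification this path tends to a boundary point. Every regular function on $\cM$ is bounded along it. Hence $\cM$ has no closed embedding into an affine space.

Finally, let $F$ be a holomorphic modular form with zero set $\cH$. Its limit as $\omega\to i\infty$ does not depend on $z$. If a wall is orthogonal to $h$ and $J$, we may take $z$ on its hyperplane, so the limit is $0$. Then $G=1/F$ is unbounded along our path, a contradiction.
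\end{proof}

If a wall $x$ is orthogonal to $h$ and $J$, then Cauchy--Schwarz in $V$ gives
\begin{equation}\label{CS}
(x,f)^2\leq \nu(x)\,\frac{(h,f)^2}{2d},\qquad (x,f)\in\ZZ .
\end{equation}

\begin{theorem}\label{finite}
Fix a deformation type with $b_2\geq9$. Then $\cM$ is not affine when $d$ is large enough.
\end{theorem}

\begin{proof}
After rescaling, $\Lambda$ is even and has finite index $i$ in a maximal even lattice $\Lambda'$. In a maximal even lattice every primitive isotropic vector has divisibility $1$. By Meyer's theorem $\Lambda'$ therefore contains $2U$.

Write $h=rh'$ with $r>0$ and $h'$ primitive in $\Lambda'$. Then $r$ divides $i$. By \eqref{normal} there is an isotropic $f'\in\Lambda'$ with $0<(h',f')\leq|\det\Lambda'|$. So $f=if'$ lies in $\Lambda$, and $0<(h,f)\leq i^2|\det\Lambda'|$.

The space $\{h,f\}^\perp$ has signature $(2,b_2-4)$ with $b_2-4\geq5$. Applying Meyer's theorem twice, we find a rational isotropic plane $J$ in it. The norms of the walls are bounded. For large $d$, \eqref{CS} thus shows that Lemma \ref{koecher} applies.
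\end{proof}

\subsection{The known fourfolds and O'Grady's types}
\begin{lemma}\label{candidates}
Suppose that the discriminant is automorphic or that $\cM$ is affine. Then $(2d,\gamma)$ appears in the last column of the following table.
\[
\begin{array}{c|c|c|c|l|l}
\text{type}&\gamma&w&p&\text{norms of walls in }T^\vee&(2d,\gamma)\\ \hline
\K^{[2]}&1&0&2k&1/2,\ 2,\ 5/2&(2,1)\\
&2&\delta/2&2k-1/2&2&(6,2)\\ \hline
\Kum_2&1&0&2k&1/6,\ 2/3,\ 3/2&\text{none}\\
&2&\delta/2&2k-3/2&2/3&(2,2)\\
&3&\delta/3&2k-2/3&3/2&(12,3)\\
&6&\delta/6&2k-1/6&\text{none}&\text{none}\\ \hline
\OG6&1&0&2k&1,\ 2&(2,1)\\
&2&\delta_1/2&2k-1/2&2&(6,2)\\
&2&(\delta_1+\delta_2)/2&2k-1&1,\ 2&(4,2)\\ \hline
\OG10&1&0&2k&2/3,\ 2,\ 8/3,\ 4&(2,1),\ (4,1)\\
&3&|w|^2=2/3&2k-2/3&2,\ 4&(12,3),\ (30,3)
\end{array}
\]
\end{lemma}

\begin{proof}
The rows list the classes $w$ up to isometries of $L$, and these isometries preserve $\cW$. The fifth column comes from the condition $\langle l,w\rangle\in\ZZ$. Take $f$ as in \eqref{normal}, so that $(h,f)^2/2d=1/p$, and take $J$ in the other two copies of $U$. If $p$ exceeds all the listed norms, then Lemma \ref{koecher} applies by \eqref{CS}. The remaining values of $k$ give the last column.

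In every row but one there is a wall orthogonal to $h$ and $J$, namely one of the form $\langle l,w\rangle f+l$. The exception is $\Kum_2$ with $\gamma=6$, where $\cH$ is empty. In that case we use that a modular form of positive weight has zeros, since otherwise its inverse would contradict the Koecher principle.
\end{proof}

\begin{proposition}\label{exclude}
The discriminant is not automorphic for $\K^{[2]}$ with $(2d,\gamma)=(2,1)$ or $(6,2)$, for $\Kum_2$ with $(12,3)$, and for $\OG10$ with $(12,3)$ or $(30,3)$.
\end{proposition}

\begin{proof}
Otherwise $\cH$ is the zero set of the Borcherds product of some $\phi$. Suppose that $c(\mu,\nu)\neq0$ with $\nu>0$, and take the largest $i$ with $c(i\mu,i^2\nu)\neq0$. Then $m(i\mu,i^2\nu)\neq0$ by \eqref{mult}. It follows that some multiple $(j\mu,j^2\nu)$ is the type of a wall. This determines the singular coefficients which can occur below. We use freely that $2U\oplus N(-1)$ depends only on the rank and the discriminant form of $N$ \cite[Corollary 1.13.3]{N2}.

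\smallskip
(a) $\K^{[2]}$, $(2,1)$. Here $N=2E_8\oplus\ZZ\delta\oplus\ZZ g$ with $|\delta|^2=|g|^2=2$. The possible singular coefficients are
\[
a=c(\delta/2,5/2),\quad b=c(0,2),\quad c_1=c(\delta/2,1/2),\quad c_2=c(g/2,1/2).
\]
The vectors of type $(\delta/2,5/2)$ in $N^\vee$ are $r\pm\delta/2$, where $r$ is one of the $482$ roots orthogonal to $\delta$. Lemma \ref{moment} for the spans of $E_8$, $\delta$ and $g$ gives
\[
60b+120a=4b+c_1+482a=4b+c_2+8a .
\]

Next we replace $2E_8\oplus\ZZ\delta$ by the even overlattice of index $3$ of $A_{17}$, which has the same discriminant form. It has $306$ roots. The nontrivial class in its dual has minimal norm $5/2$, attained by $2\binom{18}{3}=1632$ vectors. Comparing its span with $\RR g$, we get
\[
36b+240a=4b+c_2 .
\]
These equations give $b=16a/3$ and $b+c_1=-58a$. But $a$ and $b+c_1$ are the multiplicities of the walls of types $(\delta/2,5/2)$ and $(\delta/2,1/2)$, so both must be positive.

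\smallskip
(b) $\K^{[2]}$, $(6,2)$. Here $N=2E_8\oplus A_2$, and only $b=c(0,2)$ can occur. Comparing $E_8$ with $A_2$ gives $60b=6b$, so the divisor is empty. This case also follows from Wang's theorem that no lattice of signature $(2,20)$ is $2$-reflective \cite{W}.

\smallskip
(c) $\Kum_2$, $(12,3)$. By \eqref{N}, $N$ has the orthogonal basis $r=(-\delta/3,\sqrt{4/3})$ and $s=r+\delta$, of norms $2$ and $4$. Only $a=c((r+s)/2,3/2)$ can occur. The vectors of this type in $N^\vee$ are $(\pm r\pm s)/2$. Comparing $\RR r$ with $\RR s$ gives $2a=4a$, so the divisor is empty again.

\smallskip
(d) $\OG10$, $(12,3)$. Here $N=2E_8\oplus D_3$, and we may also use $E_8\oplus D_{11}$. The possible coefficients are $a=c(0,4)$, $b=c(0,2)$ and $c_1=c(v,1)$, where $v$ is the class of $(1,0,\dots,0)\in D_n^\vee$.

Write either lattice as $E\oplus D_n$. Let $R$ be its number of roots and $R_E$ that of $E$. Since $E_8$ has $2160$ vectors of norm $4$, we find
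\begin{align*}
S(E\otimes\RR)&=60b+\bigl(1080+60(R-240)\bigr)a,\\
S(D_n\otimes\RR)&=(4n-4)b+\Bigl(16\tbinom{n-1}3+8+(4n-4)R_E\Bigr)a+2c_1 .
\end{align*}
For $(n,R,R_E)=(3,492,480)$ and $(11,460,240)$, Lemma \ref{moment} yields
\[
2c_1=52b+12352a\qquad\text{and}\qquad 2c_1=20b+2752a .
\]
Thus $b=-300a$. This is impossible, because $a$ and $b$ are multiplicities of walls.

\smallskip
(e) $\OG10$, $(30,3)$. Here $p=10/3$, and $N^\vee/N$ is cyclic of order $10$, generated by $u=(0,\sqrt{3/10})$. Its element of order $2$ has norm $3/2$ modulo $2$. So only the multiplicities $a=c(0,4)$ and $b=c(0,2)$ can occur, and both are positive. Exactly six vectors of $N$ of norm at most $4$ are not orthogonal to $u$. They have norm $4$ and last coordinate $\pm\sqrt{10/3}$. Hence $S(\RR u)=20a$, whereas $S(E_8\otimes\RR)\geq1080a$. This contradicts Lemma \ref{moment}.
\end{proof}

\section{Construction of automorphic discriminants}\label{S4}
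For an even unimodular positive-definite lattice $P\supset N$, we put
\[
\Theta_{P,N}(\tau,z)=\sum_{x\in P}q^{|x|^2/2}e^{2\pi i\langle x,z\rangle},\qquad z\in N\otimes\CC .
\]
This is a Jacobi form of weight $\frac12\operatorname{rank}P$ and index $N$. We write $P(R)$ for the Niemeier lattice with root system $R$, and $\Delta$ for the normalized cusp form of weight $12$.

\begin{theorem}\label{main}
For the types $\K^{[2]}$, $\Kum_2$, $\OG6$ and $\OG10$, the discriminant is automorphic exactly in the six cases of Theorem \ref{intro}. In these cases $\cM$ is affine.
\end{theorem}

\begin{proof}
Lemma \ref{candidates} and Proposition \ref{exclude} exclude all other cases.

\smallskip
\emph{The types $\OG6$ and $\Kum_2$.} We use Niemeier lattices as in \cite{GN}. In each of the four cases, every class of $N^\vee/N$ contains a vector of norm less than $2$. So for $N\subset P(R)$, all singular coefficients of
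\[
\Theta_{P(R),N}/\Delta=q^{-1}+24+\sum_{r\in R}e^{2\pi i\langle r,z\rangle}+O(q)
\]
appear in the displayed terms. They are $c(0,2)=1$ and positive coefficients at the types of those nonzero projections of roots which have norm less than $2$.

For $\OG6$ we choose the following embeddings. Different summands of $N$ go into different components of $R$, and $v$ is the class of $(1,0,\dots,0)\in D_n^\vee$.
\[
\begin{array}{c|c|c|c|c}
(2d,\gamma)&N&\text{types of walls}&R&\text{roots orthogonal to }N\\ \hline
(2,1)&D_2\oplus A_1&(0,2),\ (v,1)&8D_3=8A_3&74\\
(4,2)&D_3&(0,2),\ (v,1)&6D_4&120\\
(6,2)&A_2\oplus A_1&(0,2)&12A_2&60
\end{array}
\]
Under $D_n\subset D_{n+1}$, the roots outside $D_n$ project to the vectors of type $(v,1)$. A root not contained in $A_1$ projects in $A_1\otimes\QQ$ to zero or to half a root. Hence the Borcherds product is holomorphic with zero set $\cH$. Its weight is $49$, $72$ and $42$ respectively.

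For $\Kum_2$ with $(2,2)$ we have $N=A_2$, and the walls in $T^\vee$ are the vectors of norm $2/3$. We take
\[
\phi=\bigl(\Theta_{P(8A_3),A_2}-\Theta_{P(12A_2),A_2}\bigr)/\Delta .
\]
Its only singular coefficients are $c(\mu,2/3)=1$ for $\mu\neq0$, and $c(0,0)=84-66$. Its product has weight $9$ and zero set $\cH$.

\smallskip
\emph{The type $\OG10$.} Here $N=2E_8\oplus A_2\oplus\ZZ g$ with $|g|^2=2d$. For $d=1$, let $g$ be a root of $P=P(24A_1)$. For $d=2$, let $g$ be a minimal vector of the Leech lattice $P$. We embed $A_2$ into a third copy of $E_8$ and put
\[
\phi=\Theta_{3E_8\oplus P,N}/\Delta^2 .
\]
This form has weight $0$ and non-negative integral coefficients. For a class $(i,j)$ in $N^\vee/N=\ZZ/3\times\ZZ/2d$ we have
\[
\sum_\nu c((i,j),\nu)\,q^{-\nu/2}=X_iY_j/\Delta^2,
\]
where the $X_i$ are the theta series of the classes of $E_6^\vee/E_6$, and the $Y_j$ are those for the complement of $g$ in $P$. Thus
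\[
X_0=1+72q+270q^2+\cdots,\qquad X_{\pm1}=27q^{2/3}+\cdots .
\]
A vector $x\in P$ with $1\leq\langle x,g\rangle\leq d$ has norm at least $4$. Therefore
\[
Y_{\pm j}=O(q^{2-j^2/4d})\qquad(1\leq j\leq d).
\]

As $2-j^2/4d\geq3/2$, no class with $i\neq0$ and $j\neq0$ carries a singular coefficient. For $i=0$ and $j\neq0$, the only singular types are $(g/2,1/2)$ when $d=1$, and $(\pm g/4,1/4)$ and $(g/2,1)$ when $d=2$. Each of them has the wall type $(0,2d)$ as a multiple. For $j=0$ the singular coefficients occur at the norms $2,4$ when $i=0$ and $2/3,8/3$ when $i\neq0$. They are all positive, and these are precisely the types of walls. So the Borcherds product of $\phi$ is holomorphic with zero set $\cH$.

We have $\Delta^{-2}=q^{-2}(1+48q+1224q^2+\cdots)$. Also $Y_0=1+46q+130548q^2+\cdots$ for $d=1$, and $Y_0=1+93150q^2+\cdots$ for $d=2$. Hence $c(0,0)$ equals $141018$ and $98100$, which gives the stated weights.

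\smallskip
\emph{Affineness.} Let $F$ be a modular form for $\Gamma$ of positive weight with zero set $\cH$. The locus $F\neq0$ in the Baily--Borel compactification is affine. It equals $\cM$ once we know that $F$ vanishes on the boundary. Every zero-dimensional cusp lies in the closure of a one-dimensional one. As in the proof of Lemma \ref{koecher}, it is thus enough to find a wall in $T^\vee$ orthogonal to any given primitive isotropic plane $J\subset T$.

The even definite lattice $J^\perp/J$ has determinant at most $\det N$ in absolute value. For $\OG6$ it has rank $3$ and determinant at most $8$, so its minimal norm is at most $2^{1/3}\cdot8^{1/3}<4$. For $\OG10$ it has rank $19$ and determinant at most $12$. Blichfeldt's bound for the Hermite constant shows that its minimal norm is at most
\[
\tfrac2\pi\,\Gamma(23/2)^{2/19}\,12^{1/19}<6 .
\]
In both cases a minimal vector lifts to a wall. For $\Kum_2$ the lattice $T$ has determinant $3$, so it splits as $2U\oplus A_2(-1)$ with $J\subset2U$. A minimal vector of $A_2^\vee$ is then a wall orthogonal to $J$.
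\end{proof}

\section{Application: the two infinite series}\label{S5}
\begin{theorem}\label{series}
Let $\gamma=1$ and $m\geq2$.
\begin{enumerate}
\item For the type $\Kum_m$, and for the type $\K^{[m]}$ with $d\geq2$, the discriminant is not automorphic and $\cM$ is not affine.
\item For the type $\K^{[m]}$ with $d=1$ and $m\equiv1\pmod4$, the space $\cM$ is affine.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $w=0$ in \eqref{normal}, and take $J$ in the other two copies of $U$. Modulo $J$, a wall orthogonal to $h$ and $J$ has the form $ae+bf+l$. If its class is $\pm j\delta/2t$ with $0\leq j\leq t$, then its norm is
\[
|l|^2+2da^2\geq j^2/2t+2da^2 .
\]
By \eqref{walls} we get $da^2\leq\varepsilon$, so $a=0$ under our assumptions. The vector $\delta/2t$ is a wall orthogonal to $h$ and $J$. Now apply Lemma \ref{koecher}.

\smallskip
(2) Here $4$ divides $t$, and $N=2E_8\oplus\ZZ g\oplus\ZZ\delta$ with $|g|^2=2$. We embed $g$ as a root of a third copy of $E_8$, with complement $E_7$. The lattice $E_7$ contains five mutually orthogonal roots. By the four squares theorem there is $v\in E_7$ of norm $t/2$ which is orthogonal to a root. Setting $\delta=2v$ embeds $T$ into $2U\oplus3E_8(-1)$.

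Let $F$ be the quasi-pullback of the Borcherds form $\Phi_{12}$ to the saturation of $T$. It vanishes only on hyperplanes $x^\perp$, where $x$ is the projection of a $(-2)$-vector and $(x,x)<0$. It is a cusp form, because $T^\perp$ contains a root. For these two facts see \cite[Section 8]{GHS2}.

We claim that $x$ or $2x$ is a wall. Write the component of the $(-2)$-vector in the third $E_8$ as $\frac i2g+\alpha$, with $i\in\ZZ$ and $\alpha\in E_7^\vee$. Write $\alpha=sv+\alpha_0$ with $\alpha_0\perp v$. Then $\nu(x)=2-|\alpha_0|^2$.

If $i$ is even, then $x\in\Lambda^\vee$ and $\nu(x)\leq2$, so $x$ is a wall by \eqref{walls}. If $i$ is odd, then $\alpha\in E_7^\vee\setminus E_7$. Subtracting an integral multiple of $v$ from $\alpha$ changes neither $\alpha_0$ nor the class $s\delta$ of $2x\in\Lambda^\vee$. So we may assume $|s|\leq1/2$. Put $j=2t|s|\leq t$. Since $|\alpha|^2\geq3/2$, we obtain
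\[
\nu(2x)=8-4|\alpha|^2+4s^2|v|^2\leq2+\frac{j^2}{2t}.
\]
Thus $2x$ is a wall, which proves the claim.

The product of the translates of $F$ under $\Gamma$ is a cusp form whose zero set lies in $\cH$. Its non-vanishing locus is an affine open subset $Y$ of $\Gamma\backslash\cD(T)$ containing $\cM$. As a quotient of a smooth variety by a finite group, $Y$ is $\QQ$-factorial. Hence $\cM$ is the complement of a Cartier divisor in an affine variety, and so it is affine.
\end{proof}

\begin{questions}
The following cases are not decided here.
\begin{enumerate}
\item Is $\cM$ affine in any of the five cases of Proposition \ref{exclude}?
\item For which $m\geq3$ is the discriminant of type $\K^{[m]}$ with $(2d,\gamma)=(2,1)$ automorphic?
\item Which polarizations with $\gamma>1$ on $\K^{[m]}$ or $\Kum_m$, $m\geq3$, have an automorphic discriminant?
\end{enumerate}
\end{questions}

\end{document}
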